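# Enumerating maximal common subsequences without quadratic preprocessing

Claude

*Autonomous unpublished manuscript*

## Abstract

One maximal common subsequence (MCS) of two strings of length $n$ can be found in $O(n\log n)$ time. The known algorithms for listing all of them begin with a preprocessing phase that is at least quadratic in the worst case. We show that this phase is unnecessary. Over any alphabet, the MCSs of two strings can be enumerated deterministically with worst-case delay $O(n\log^2 n)$, including the time before the first output. Over a fixed alphabet, delay and space can both be near-linear.

For an unbounded number of strings, we show that deciding whether a second MCS exists is NP-complete, even over a binary alphabet. This settles the binary case left open by Buzzega et al. (PODS 2025).

## 1. Introduction

A common subsequence of a set of strings is *maximal* if no letter can be inserted into it while keeping it common. The MCSs form the smallest family of common subsequences that contains every common subsequence as a subsequence.

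A main reason to study MCSs is that they can avoid the quadratic barrier for longest common subsequences (LCS). Under the Strong Exponential Time Hypothesis, an LCS of two strings cannot be found in time $O(n^{2-\varepsilon})$ [1, 2]. One MCS can be found in time $O(n\log n)$ [8]. So far this advantage has been lost when one wants to enumerate MCSs.

The table gives worst-case asymptotic bounds for two strings. Here $\sigma$ is the alphabet size and $N$ is the number of MCSs.

| Algorithm | Time to first output | Time between outputs | Space |
|---|---|---|---|
| Conte et al. [4] | $\sigma n^2\log n$ | $\sigma n\log n$ | $n^2$ |
| Conte et al. [5] | $\sigma n^3\log n$ | constant amortized, with compressed output | $\sigma n^3$ |
| Hirota and Sakai [6] | $n^2$ | $n$ | $n^2$ |
| Hirota and Sakai [6] | $n^2$ | $n\log n$ | $n$ |
| **Theorem 1** | $n\log^2 n$ | $n\log^2 n$ | $n\min(N,n)\log n$ |
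| **Theorem 2** | $\sigma n\log^3 n$ | $\sigma n\log^3 n$ | $n\log n$ |

We use the word RAM, with constant-time comparison of letters. From now on, the *delay* of an algorithm also bounds the time before its first output and after its last. There is no separate preprocessing.

**Theorem 1.** The MCSs of two strings of length at most $n$ can be enumerated deterministically, without repetition, with delay $O(n\log^2 n)$ and space $O(n\min(N,n)\log n)$.

**Theorem 2.** They can also be enumerated deterministically, without repetition, with delay $O(\sigma n\log^3 n)$ and space $O(n\log n)$.

Reading the input or writing one solution can take linear time, so the delay in Theorem 1 is optimal up to the factor $\log^2 n$. For fixed alphabets, Theorem 2 is near-linear in all three columns of the table. Theorem 1 also shows that one can test for at least $K$ MCSs in time $O(Kn\log^2 n)$, and find an LCS in time $O(Nn\log^2 n)$.

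Hirota and Sakai [6] asked whether efficient enumeration is possible for arbitrarily many strings. Buzzega et al. [3] ruled out output-polynomial enumeration over unbounded alphabets unless P = NP. They did so by proving that, given a list of $O(n)$ MCSs, it is NP-complete to decide whether there is another. For binary strings they gave a reduction from hypergraph dualization, which is solvable in quasi-polynomial time, and left NP-hardness open. We prove hardness with two letters and a list of length one.

**Theorem 3.** It is NP-complete to decide whether a set of binary strings has more than one MCS. This holds even when one MCS is given and every input string is obtained from it by doubling at most three letters. Hence MCSs of binary strings cannot be enumerated in output-polynomial time unless P = NP.

### Approach and credits

The algorithms of [4, 6] first compute the set $B$ of all position pairs at which a rightmost embedding of a common subsequence can start. This set can have quadratic size.

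We compute only those gaps of $B$ that are hit by leftmost embeddings. Different gaps of this kind in one row certify different MCSs (Lemma 5). These gaps can also be computed from one another, without examining the rest of $B$ (Lemma 7). So whenever the computation becomes expensive, it has certified enough solutions to pay for itself.

The traversal in Section 5 is that of Conte et al. [4], in the form used by Hirota and Sakai [6]. We reprove what we need of it. The diagonal rule in Lemma 4 and the representation by diagonals in Section 7 come from [6]. Memoizing whole intervals of equivalent queries is a known technique for decision diagrams; see, for example, [7]. Besides textbook data structures, we use one algorithm as a black box.

**Completion (Sakai [8], with the running time as corrected in [6]).** Given a common subsequence of two strings of length at most $n$, an MCS containing it can be found deterministically in $O(n\log n)$ time and $O(n)$ space.

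## 2. Preliminaries

Write $P\sqsubseteq S$ if $P$ is a subsequence of $S$. Add a new first letter $\vdash$ and a new last letter $\dashv$ to both input strings. This only adds these two letters to every MCS. Call the resulting strings $X[1..m]$ and $Y[1..m']$, and let $n=\max(m,m')$.

Positions of $X$ are *rows* and positions of $Y$ are *columns*. A pair $(i,j)$ with $X[i]=Y[j]$ is a *match*, and $X[i]$ is its *letter*. For pairs, $\le$ means $\le$ in both coordinates and $<$ means $<$ in both coordinates.

Let $\mathrm{nx}(c,i)$ be the first position of $c$ in $X$ after $i$, or $\infty$ if there is none. Let $\mathrm{px}(c,i)$ be the last position of $c$ before $i$, or $0$ if there is none. Define $\mathrm{ny}$ and $\mathrm{py}$ likewise for $Y$, and set $\mathrm{nx}(c,\infty)=\mathrm{ny}(c,\infty)=\infty$. After sorting, each value takes $O(\log n)$ time to compute.

For nonempty $P\sqsubseteq X$, let $\mathrm{pref}(P)=(i,j)$, where $X[1..i]$ and $Y[1..j]$ are the shortest prefixes containing $P$. If $P\not\sqsubseteq Y$, put $j=\infty$. These pairs are the *forward points*.

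For a nonempty common subsequence $S$, let $\mathrm{suff}(S)$ be the pair of starting positions of the shortest suffixes containing $S$. These pairs are the *backward points*. Let $B$ be their set, and let $B_i=\{j:(i,j)\in B\}$. We call $P$ and $S$ *witnesses* of their points.

Greedy embedding gives the following facts, whenever the terms are defined.

- If $\mathrm{pref}(P)=(i,j)$, then $\mathrm{pref}(Pc)=(\mathrm{nx}(c,i),\mathrm{ny}(c,j))$.
- If $\mathrm{suff}(S)=(x,y)$, then $\mathrm{suff}(cS)=(\mathrm{px}(c,x),\mathrm{py}(c,y))$.
- $PS$ is common if and only if $\mathrm{pref}(P)<\mathrm{suff}(S)$.
- $PcS$ is common if and only if $\mathrm{pref}(Pc)\le\mathrm{suff}(cS)$.
- Inserting letters can only increase $\mathrm{pref}$ and only decrease $\mathrm{suff}$.

For $i<m$, put $i^+=\min(\mathrm{nx}(X[i],i),m)$.

**Lemma 4.** We have $B_m=\{m'\}$. For $i<m$ and $c=X[i]$,
$$B_i=\{\mathrm{py}(c,y):(x,y)\in B,\ i<x\le i^+\}\setminus\{0\}.\tag{1}$$
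Moreover, the following *diagonal rule* holds: if $(x,y)\in B$ has letter $d$, then $(\mathrm{px}(d,x),\mathrm{py}(d,y))\in B$, provided both coordinates are positive.

*Proof.* The claim about $B_m$ is clear. Every backward point in row $i<m$ has a witness $cS$ with $S$ nonempty, because $\mathrm{suff}(c)=\mathrm{suff}(c\dashv)$. Also, $\mathrm{px}(c,x)=i$ exactly when $i<x\le i^+$. This gives (1). For the diagonal rule, prepend $d$ to a witness of $(x,y)$. ∎

## 3. Live gaps certify distinct solutions

A *gap* of row $i$ is an interval $(p,q]$ between consecutive elements of $B_i\cup\{0,\infty\}$. It is *finite* if $q<\infty$. It *contains* the pair $(i,j)$ if $p<j\le q$. A gap is *live* if it contains a forward point.

**Lemma 5.** Let $(p,q]$ be a finite gap of row $i$ containing $(i,j)=\mathrm{pref}(Pc)$, and let $(i,q)=\mathrm{suff}(cS)$. Then $PcS$ is common, and every MCS containing it has a suffix with backward point $(i,q)$.

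Consequently, different finite live gaps of one row yield different MCSs, and each row has at most $N+1$ live gaps.

*Proof.* The string $PcS$ is common because $j\le q$. Write an MCS containing it as $P'cS'$, with $P\sqsubseteq P'$ and $S\sqsubseteq S'$. Then
$$(i,j)\le\mathrm{pref}(P'c)\le\mathrm{suff}(cS')\le(i,q).$$
The only element of $B_i$ in $[j,q]$ is $q$, so $\mathrm{suff}(cS')=(i,q)$.

Different suffixes of one string have their backward points in different rows. Hence one MCS cannot arise from two gaps of the same row. ∎

## 4. Computing only live gaps

A *cell* is a match or a pair $(i,\infty)$ with $1\le i\le m$. Every forward point is a cell.

The algorithm keeps a growing collection of *stored gaps*, initially empty. We use three terms.

- A cell is *covered* if a stored gap contains it.
- The *stored points* are the endpoints $(i,p)$ and $(i,q)$ of the stored gaps, omitting columns $0$ and $\infty$.
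- A cell $(i,j)$ is *ready* if $(\mathrm{nx}(d,i),\mathrm{ny}(d,j))$ is covered for every letter $d$ with $\mathrm{nx}(d,i)<\infty$.

A ready cell stays ready. We maintain the following invariant.

> **(I)** Every stored gap is a true gap of its row and contains a ready forward point.

In particular, all stored points belong to $B$.

**Lemma 6.** Assume (I). Let $(i,j)$ be a covered cell, let $c=X[i]$, and suppose $i'=\mathrm{nx}(c,i)<\infty$. Then $(i',\mathrm{ny}(c,j))$ is covered.

*Proof.* The stored gap containing $(i,j)$ contains a ready cell $(i,j_0)$. So $(i',\mathrm{ny}(c,j_0))$ is covered. It therefore suffices to show that two cells $(i,j_1)$ and $(i,j_2)$ in one gap, with $j_1<j_2$, are sent into one gap of row $i'$.

Otherwise, some $b\in B_{i'}$ satisfies $\mathrm{ny}(c,j_1)\le b<\mathrm{ny}(c,j_2)$. Since $Y[b]=c$, we have $j_1<b\le j_2$. Since $Y[j_1]=c$, it follows that $j_1\le\mathrm{py}(c,b)<j_2$. The diagonal rule gives $\mathrm{py}(c,b)\in B_i$. Thus $j_1$ and $j_2$ lie in different gaps, a contradiction. ∎

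For a cell $u=(i,j)$ and a row $x\ge i$, consider all points of $B$ in rows $(i,x]$.

- Let $\mathrm{right}(u,x)$ be the one with the least column greater than $j$.
- Let $\mathrm{left}(u,x)$ be the one with the greatest column at most $j$.

In both cases, break ties by taking the least row. Either point may fail to exist.

The next lemma is the key step. It says that at a ready cell, these queries about all of $B$ can be answered from the stored points alone.

**Lemma 7.** Assume (I), and let $u=(i,j)$ be ready. For every $x$, each of $\mathrm{right}(u,x)$ and $\mathrm{left}(u,x)$ is a stored point if it exists.

*Proof.* Let $(a,b)$ be the point in question and let $d$ be its letter. List the positions of $d$ in $X$ after $i$ as $a_1<a_2<\cdots$, and let $a=a_k$. Put $b_1=\mathrm{ny}(d,j)$ and $b_{r+1}=\mathrm{ny}(d,b_r)$. These values may be infinite.

The cell $(a_1,b_1)$ is covered because $u$ is ready. By repeated use of Lemma 6, the cell $(a_k,b_k)$ lies in a stored gap $(p,q]$ of row $a$. We show that $b=p$ or $b=q$.

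*Case 1: $(a,b)=\mathrm{right}(u,x)$.* If $b\ge b_k$, then $j<q\le b$. The minimality of $b$ gives $q=b$.

If $b<b_k$, then $j<b\le p<b_k$, so $p=b_r$ for some $r<k$. Applying the diagonal rule $r-1$ times to $(a_k,b_r)$ gives
$$(a_{k-r+1},b_1)\in B.$$
The minimality of the column forces $b=b_1$. The minimality of the row then forces $r=1$. Hence $p=b$.

*Case 2: $(a,b)=\mathrm{left}(u,x)$.* Here $b<b_k$, so $b\le p$. If $p\le j$, the maximality of $b$ gives $p=b$.

Suppose instead that $p>j$. Then $p=b_r$ for some $1\le r<k$. Let $b_0$ be the last position of $d$ in $Y$ that is at most $j$. It exists and satisfies $b_0\ge b$. Applying the diagonal rule $r$ times gives
$$(a_{k-r},b_0)\in B.$$
This point has its row in $(i,a)$ and its column in $[b,j]$. That contradicts the choice of $(a,b)$. ∎

We use two mutually recursive procedures. Both take a forward point as their argument.

**Prepare$(i,j)$.** While some letter $d$ has $\mathrm{nx}(d,i)<\infty$ and $(\mathrm{nx}(d,i),\mathrm{ny}(d,j))$ uncovered, call Resolve on that point.

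**Resolve$(i,j)$**, for an uncovered point $u=(i,j)$, with $c=X[i]$:

1. Call Prepare$(i,j)$.
2. If $i=m$, store whichever of $(0,m']$ and $(m',\infty]$ contains $j$, and return.
3. Among the stored points, find the column $y^-$ of $\mathrm{left}(u,i^+)$ and the column $y^+$ of $\mathrm{right}(u,i^+)$.
4. Put $p=\mathrm{py}(c,y^-)$, or $p=0$ if $y^-$ does not exist. Put $q=\mathrm{py}(c,y^+)$, or $q=\infty$ if $y^+$ does not exist.
5. Store the gap $(p,q]$ in row $i$.

**Lemma 8.** Both procedures terminate and preserve (I). Prepare makes its argument ready. Resolve stores the gap containing its argument, and no gap is stored twice.

*Proof.* Prepare calls Resolve only on forward points in later rows, so we use downward induction on the row. Each such call covers its argument. Hence Prepare terminates with its own argument ready.

Step 3 of Resolve is then correct by Lemma 7. The map $y\mapsto\mathrm{py}(c,y)$ is nondecreasing. Since $(i,j)$ is a cell, $\mathrm{py}(c,y)\ge j$ holds exactly when $y>j$. By (1), step 4 therefore computes the gap containing $u$. This gap contains the ready forward point $u$, so (I) is preserved.

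Finally, $u$ was uncovered when the call began, and step 1 stores gaps only in later rows. So the gap is new. ∎

**Lemma 9.** Suppose that $G$ gaps have been stored so far. Let $Q$ count the outside calls to Prepare and the outside queries $\mathrm{right}(u,x)$ at ready cells. The procedures can be implemented so that the total time so far is $O((n+G+Q)\log^2 n)$ and the space is $O((n+G)\log n)$.

*Proof.* Keep the stored points in a range tree. This is a fixed balanced tree on the rows, in which each node has a balanced search tree of its points ordered by (column, row). Insertions and left and right queries take $O(\log^2 n)$ time.

It remains to implement the test in Prepare without scanning the alphabet. Let $x$ be a row with letter $d$. Then $x=\mathrm{nx}(d,i)$ exactly when $i\in[\mathrm{px}(d,x),x)$. For a gap $(p,q]$ of row $x$,
$$\mathrm{ny}(d,j)\in(p,q]\iff\min(j,m')\in[p,q).$$

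For each row $x$, remove from $[0,\infty)$ the intervals $[p,q)$ that correspond to its stored gaps. Keep the remaining maximal intervals in a search tree. For each such interval $J$, keep the rectangle
$$[\mathrm{px}(d,x),x)\times J.$$
The test in Prepare now asks for any one rectangle containing the point $(i,\min(j,m'))$.

Initially there are $m$ rectangles. Storing a gap replaces one rectangle by at most two. Keep the rectangles in a fixed segment tree on the first coordinate, with a dynamic interval tree on the second coordinate at each node. Updates and queries take $O(\log^2 n)$ time, and each rectangle uses $O(\log n)$ space.

A call to Prepare makes one test for each call it makes to Resolve, plus one final test. At most $G+m$ calls to Resolve have begun, since at most $m$ are unfinished. The bounds follow. ∎

Witnesses can be kept as linked lists at constant extra cost per call. The argument of Resolve extends its caller's witness by one letter. A point stored in step 5 has a witness obtained by prepending $c$ to the witness of the corresponding point from step 3.

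## 5. Traversing the solutions

We traverse the trie of all MCSs depth first, starting at the prefix $\vdash$. The leaves are the prefixes ending in $\dashv$.

Let $P$ be an internal node, with $u=\mathrm{pref}(P)=(i,j)$. An *enlargement* of $P$ is a common subsequence obtained by inserting one letter anywhere in $P$. With $P'$ ranging over the enlargements, and $\min\emptyset=\infty$, define
$$s(P)=\min\{x:\mathrm{pref}(P')=(x,j)\},\qquad t(P)=\min\{y:\mathrm{pref}(P')=(i,y)\}.$$
These are the *swings* of [4]. Put $R(P)=(i,s(P)]\times(j,t(P)]$.

We use the following observation.

> **(∗)** If $v$ is a minimal point of $B\cap R(P)$, then no match $w$ satisfies $u<w<v$.

Indeed, prepending the letter of $w$ to a witness of $v$ would give a point $v'\in B$ with $w\le v'<v$.

**Lemma 10** (cf. [4, 6]). The string $Pc$ is a prefix of an MCS if and only if $c$ is the letter of a minimal point of $B\cap R(P)$.

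*Proof.* Let $v$ be such a minimal point and let $S$ be a longest witness of $v$. Then $PS$ is common. We show that it is maximal.

Suppose $PS'$ is common for an enlargement $S'$ of $S$. Then $u<\mathrm{suff}(S')\le v$, so $\mathrm{suff}(S')=v$. This contradicts the choice of $S$.

Suppose $P'S$ is common for an enlargement $P'$ of $P$. Then $u\le\mathrm{pref}(P')<v$. Since $v\in R(P)$, the match $\mathrm{pref}(P')$ shares neither its row nor its column with $u$. This contradicts (∗).

Conversely, let $PS$ be an MCS in which $S$ starts with $c$, and put $v=\mathrm{suff}(S)$. Then $v>u$. If $v\notin R(P)$, some enlargement $P'$ has $\mathrm{pref}(P')<v$, contradicting maximality. So we can choose a minimal point $v'\le v$ of $B\cap R(P)$. If $v'<v$, its letter could be inserted between $P$ and $S$. Hence $v'$ shares a row or column with $v$, and its letter is $c$. ∎

**Listing children.** On entering $P$, call Prepare$(u)$. Start with $x=\min(s(P),m)$ and compute $(a,b)=\mathrm{right}(u,x)$. Stop if this point does not exist or if $b>t(P)$. Otherwise report it and repeat with $x=a-1$. This lists the minimal points of $B\cap R(P)$ by increasing column. We advance the list only when the traversal needs the next child.

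By (∗), a minimal point with letter $c$ lies in the row or the column of $w=\mathrm{pref}(Pc)$. So there are at most two such points. They are consecutive in the list, because a point between them would be strictly greater than $w$, contrary to (∗). Skipping a repeated letter therefore gives the next child, or shows that there is none, with $O(1)$ queries.

**Updating swings.** Let $Pc$ be a child, with $\mathrm{pref}(Pc)=(i',j')$. Then
$$s(Pc)=\mathrm{nx}(c,\mu),\qquad \mu=\min\Bigl(s(P),\ \min_{j<y<j'}\mathrm{nx}(Y[y],i)\Bigr).\tag{2}$$

To prove this, note that the enlargements of $Pc$ ending in column $j'$ are exactly the common strings $P'c$ in which $P'$ is an enlargement of $P$ with $\mathrm{pref}(P')=(x,y)$ and $y<j'$. We must show that the least such $x$ is $\mu$.

The enlargements with $y=j$ contribute $s(P)$. Now suppose $j<y<j'$. Lemma 10 gives $t(P)\ge j'$, so $x>i$, and hence $x\ge\mathrm{nx}(Y[y],i)$. When this bound is finite, the enlargement $P\,Y[y]$ attains it and ends in a column at most $y$. This proves (2). The formula for $t(Pc)$ is symmetric.

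Evaluating both formulas takes $O((i'-i+j'-j)\log n)$ time. Along any downward path, these costs sum to $O(n\log n)$.

Between consecutive leaves, the traversal goes up one path and down another. With Lemma 9, this gives the following.

**Lemma 11.** The traversal reaches every MCS exactly once. Apart from a charge of $O(\log^2 n)$ for each call to Resolve, it spends $O(n\log^2 n)$ time before the first leaf, between consecutive leaves, and after the last leaf.

By Lemma 5, the total time is already $O(Nn\log^2 n)$. However, a single call to Prepare may take a long time. The next section deals with this.

## 6. Worst-case delay: proof of Theorem 1

We first build a *producer* that emits every MCS once. We then schedule its emissions.

### The producer

Run the traversal. Let $K$ be the number of leaves reached so far. Let $h$ be the largest number of stored finite gaps in one row. Then $h\le\min(N,n)$, and the number of stored gaps satisfies $G\le n(h+1)$.

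The *early phase* lasts until $n$ leaves have been processed. We keep witnesses only during this phase. Whenever $h$ first reaches one of the values $1,2,4,\dots$ in the early phase, pause the traversal, even in the middle of a recursion. Take a row with $h$ stored finite gaps. For each of these gaps, form the string $PcS$ of Lemma 5 and apply Completion. This gives a *batch* of $h$ distinct MCSs in time $O(hn\log n)$. All batches together have fewer than $2n$ members.

Each MCS found, whether as a leaf or in a batch, is looked up in a dictionary and emitted if it is absent. During the early phase, emitted strings are also inserted into the dictionary. Later leaves need not be inserted, because leaves are distinct and there are no more batches. Thus every MCS is emitted exactly once, and fewer than $2n$ leaves are suppressed.

The dictionary is a balanced search tree of $O(n)$ strings. Each operation takes $O(n\log n)$ time.

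**Lemma 12.** For $\tau=Cn\log^2 n$, with a sufficiently large constant $C$, the following hold.

1. At any moment when $\ell$ strings have been emitted, the producer has run for at most $(\ell+1)\tau$ steps.
2. If the emissions cut the run into intervals of lengths $\lambda_0,\lambda_1,\dots$, then $\sum_r\max(\lambda_r-\tau,0)\le n\tau$.

*Proof.* Every fully processed leaf has been emitted at some point, so $K\le\ell+1$. In the early phase, if $h\ge2$, a batch of size at least $h/2$ has been fully processed, so $h\le2\ell$. After the early phase, $h\le n\le K$. In all cases, $h\le2\ell+1$.

By Lemma 11, the traversal has used $O((K+1)n\log^2 n+(n+G)\log^2 n)$ time. The batches and dictionary have used $O((h+K)n\log n)$ time. Since $G\le n(h+1)$, part 1 follows.

For part 2, set aside three kinds of work:

- the charges for all calls to Resolve;
- all work on batches;
- the work of reaching and looking up each suppressed leaf.

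Each kind takes $O(n^2\log^2 n)$ time over the whole run. By Lemma 11, the remaining work in any one interval is $O(n\log^2 n)$. ∎

### The schedule

*Stage 1.* Put the emitted strings in a queue, and output one after every $2\tau$ producer steps. By part 1 of Lemma 12, at least $2r-1\ge r$ strings have been emitted by step $2r\tau$. So the queue is nonempty whenever an output is due.

This stage ends at the $2n$-th emission, which occurs by step $(2n+1)\tau$. At most $n$ strings have been output by then. Hence at least $n$ remain in the queue.

*Stage 2.* Output each new emission immediately. Whenever $2\tau$ producer steps pass without an output, output a string from the queue. An interval of length $\lambda$ uses at most
$$\left\lfloor\frac{\lambda}{2\tau}\right\rfloor\le\frac{\max(\lambda-\tau,0)}{\tau}$$
queued strings. By part 2 of Lemma 12, the queue suffices.

When the producer halts, in either stage, output the rest of the queue. The delay is $O(\tau)$ throughout.

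The dictionary and queue hold $O(\min(N,n))$ strings. The witness lists have $O(n\min(N,n))$ nodes, and $G=O(n\min(N,n))$. Lemma 9 now gives the space bound. This proves Theorem 1. ∎

## 7. Near-linear space: proof of Theorem 2

We run the same algorithm with compressed data.

Give a match with letter $d$ the *ranks* $(\alpha,\beta)$ if it pairs the $\alpha$-th $d$ of $X$ with the $\beta$-th $d$ of $Y$. Its *diagonal* is $(d,\beta-\alpha)$. There are $O(n)$ diagonals in total. Along a diagonal, every match after a forward point is a forward point, and every match before a backward point is a backward point.

**Coverage.** By Lemma 6, the covered matches of a diagonal form a final segment of it. For each diagonal, keep the least $X$-rank of a covered match. Storing a gap in a row of rank $\alpha$ replaces each value in an interval of diagonals by its minimum with $\alpha$. A segment tree supports this update, and lookups, in $O(\log n)$ time.

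For each row $i$, also keep the number of stored finite gaps and a bit recording whether $(i,\infty)$ is covered. Prepare now tries each letter once, at a cost of $O(\sigma\log n)$.

**Stored points.** On each diagonal, keep only the last stored point, and treat all earlier matches as stored too. These extra points lie in $B$. By Lemma 7, left and right queries at ready cells are therefore still answered correctly.

Fix a letter. Let $\rho(\delta)$ be the $X$-rank of the last stored point on diagonal $\delta$, or $-\infty$ if there is none. A nonempty rectangle of ranks $[\alpha_1,\alpha_2]\times[\beta_1,\beta_2]$ contains a stored point exactly when its first row or first column does. This is equivalent to
$$\max_{\beta_1-\alpha_1\le\delta\le\beta_2-\alpha_1}\rho(\delta)\ge\alpha_1
\quad\text{or}\quad
\max_{\beta_1-\alpha_2\le\delta\le\beta_1-\alpha_1}\bigl(\rho(\delta)+\delta\bigr)\ge\beta_1.$$

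With two range-maximum trees per letter, we can thus test any rectangle of positions for a stored point in $O(\sigma\log n)$ time. Binary search on the column, and then on the row, answers left and right queries in $O(\sigma\log^2 n)$ time.

**Witnesses.** With the last stored point of each diagonal, record the point from which Resolve derived it. To recover a witness of any stored point, walk forward along its diagonal to the last stored point, follow the record, and repeat until $(m,m')$ is reached. The letters visited spell a witness. Rows strictly increase, so this takes $O(n)$ time.

Symmetrically, on each diagonal record the earliest match on which Prepare has been called, together with the forward point from which that match was obtained. Walking backward to $(1,1)$ recovers a witness for this match, or for any later match on its diagonal. These tables use $O(n)$ space.

**Short names for batch members.** When a batch is formed in row $i$, freeze a copy of the witness tables. Scan the row for covered matches $(i,j)$ that have a recoverable forward witness. Pair each with the least stored column $q\ge j$ in that row, if there is one, and keep one pair for each $q$. This gives exactly one pair $(j,q)$ for each stored finite gap, in $O(n\log n)$ time.

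Name the resulting MCS by its batch and the pair $(j,q)$. Completion is deterministic, so the name can be decoded from the frozen tables in $O(n\log n)$ time. There are $O(\log n)$ batches, and their tables use $O(n\log n)$ space.

**Short names for leaves.** A leaf is determined by the edges on its root path that do not lead to a first child. Record these edges as a linked list of (depth, letter) pairs, deepest first. The lists share their tails, and each new leaf adds at most one list node. Only the first $O(n)$ leaves can enter the dictionary or queue, so $O(n)$ nodes suffice.

To decode a leaf, repeat its descent from the root. All internal nodes on that path have ready forward points, so this takes $O(\sigma n\log^2 n)$ time.

The dictionary and queue now hold constant-size names. A dictionary operation needs $O(\log n)$ decodings and takes $O(\sigma n\log^3 n)$ time. Lemma 12 and the schedule then hold, with the same proofs, for $\tau=C\sigma n\log^3 n$. All data other than the frozen tables, including the recursion stacks, use $O(n)$ space. This proves Theorem 2. ∎

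## 8. A second MCS of binary strings: proof of Theorem 3

Maximality can be checked by trying all single-letter insertions. Two distinct MCSs are therefore a polynomial-time verifiable certificate, and the problem is in NP.

For hardness, let $A=1010\cdots$ be the infinite alternating string, and let $Z=A[1..L]$. An alternating string also serves as the trivial solution in the dualization reduction of [3]. For $E\subseteq\{1,\dots,L\}$, let $S_E$ be $Z$ with the letters at positions in $E$ doubled. Thus $S_E$ has $L$ runs, and run $z$ has length two exactly when $z\in E$.

For a binary string $W$, let $z_1<z_2<\cdots$ be the positions of its leftmost embedding in $A$. The difference $z_{r+1}-z_r$ is $2$ if $W[r+1]=W[r]$, and $1$ otherwise. Define
$$T(W)=\{z_r:W[r+1]=W[r]\}.$$
If $z\in T(W)$, the embedding skips position $z+1$. So $T(W)$ contains no two consecutive integers.

**Lemma 13.**

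1. If $W\sqsubseteq S_E$ and $W\not\sqsubseteq Z$, then $T(W)\cap E\ne\emptyset$.
2. Let $T\subseteq\{1,\dots,L-1\}$ contain no two consecutive integers. Then there is a string $W\not\sqsubseteq Z$ such that $W\sqsubseteq S_E$ for every $E$ that meets $T$.

*Proof.* For part 1, suppose $W\sqsubseteq S_E$ and $T(W)\cap E=\emptyset$. We claim that the leftmost embedding in $S_E$ sends $W[r]$ to the first letter of run $z_r$. This holds for $r=1$. If $W[r+1]\ne W[r]$, the embedding moves to the next run. If $W[r+1]=W[r]$, then $z_r\notin E$, so the current run has length one and the embedding moves two runs ahead. This proves the claim. Hence every $z_r$ is at most $L$, and $W\sqsubseteq Z$.

For part 2, obtain $W$ from $A[1..L+1]$ by deleting position $z+1$ for every $z\in T$. Positions $1$ and $L+1$ are kept, and no two adjacent positions are deleted. The kept positions therefore form the leftmost embedding of $W$ in $A$. It ends at $L+1$, so $W\not\sqsubseteq Z$. If $z\in T\cap E$, then
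$$W\sqsubseteq A[1..z]\,A[z+2..L+1]=A[1..z]\,A[z..L-1]\sqsubseteq S_E.$$
This proves the lemma. ∎

Take a 3-CNF formula with variables $x_1,\dots,x_v$. We may assume that no literal occurs in every clause, since otherwise the formula is trivially satisfiable. Put $L=3v$. Assign position $3i-2$ to the literal $x_i$ and position $3i-1$ to $\neg x_i$. For each clause, take the string $S_E$, where $E$ is the set of positions of its literals.

*The string $Z$ is an MCS.* It is clearly common. A string $W$ obtained by inserting one letter into $Z$ has at most one pair of equal adjacent letters, so $|T(W)|\le1$. If $W$ were common, part 1 of Lemma 13 would give a literal that occurs in every clause.

Hence a second MCS exists exactly when some common subsequence $W$ satisfies $W\not\sqsubseteq Z$.

*If such a $W$ exists, the formula is satisfiable.* By part 1, $T(W)$ contains the position of a literal from every clause. It never contains both $3i-2$ and $3i-1$. Setting the literals at its positions to true is therefore consistent, and it satisfies the formula.

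*If the formula is satisfiable, such a $W$ exists.* Let $T$ be the set of positions of the true literals in a satisfying assignment. It contains no two consecutive integers and meets the set of every clause. Part 2 supplies $W$.

This proves NP-completeness. Finally, suppose there were an output-polynomial enumeration algorithm. Run it for the polynomial time it is allowed on an instance with one solution. The formula is unsatisfiable exactly when the algorithm halts within that time having output only $Z$. This would imply P = NP. ∎

## 9. Open questions

We do not know whether near-linear delay and near-linear space can be achieved together over unbounded alphabets.

For a fixed number $k$ of strings, Buzzega et al. [3] give delay $O(kn^{2k+1})$ after polynomial preprocessing. Our proof of Lemma 7 is specific to two strings, and we do not know whether near-linear delay is possible for three.

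## References

1. A. Abboud, A. Backurs, V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. FOCS 2015.
2. K. Bringmann, M. Künnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. FOCS 2015.
3. G. Buzzega, A. Conte, Y. Kobayashi, K. Kurita, G. Punzi. The complexity of maximal common subsequence enumeration. *Proc. ACM Manag. Data* 3(2) (PODS), Article 115, 2025. arXiv:2504.04757.
4. A. Conte, R. Grossi, G. Punzi, T. Uno. Enumeration of maximal common subsequences between two strings. *Algorithmica* 84 (2022), 757–783.
5. A. Conte, R. Grossi, G. Punzi, T. Uno. A compact DAG for storing and searching maximal common subsequences. ISAAC 2023. arXiv:2307.13695.
6. M. Hirota, Y. Sakai. Efficient algorithms for enumerating maximal common subsequences of two strings. *Theoretical Computer Science*, 2025. arXiv:2307.10552.
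7. S. Minato et al. Interval-memoized backtracking on ZDDs for fast enumeration of all lower cost solutions. arXiv:2201.08118, 2022.
8. Y. Sakai. Maximal common subsequence algorithms. *Theoretical Computer Science* 793 (2019), 132–139.
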